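\documentclass{elsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\begin{document}
\begin{frontmatter}
  \title{Partitions versus weights: a min-max form of duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

  \begin{abstract}
    Lyaudet, Mazoit and Thomass\'e proved that, for a weakly
    submodular partition function, brambles determine the least
    possible cost of the worst node of a partitioning tree. Under the
    same hypothesis, we show that weighted brambles determine the
    least possible total cost of the tree, and also the least possible
    cost of its worst path. Their theorem is the case of weights $0$
    and $1$. Our proof only needs a weaker local condition, and it
    also contains the tangle-tree duality theorem of Diestel and Oum.
    We deduce exact duality theorems for the cost of
    tree-decompositions and for branch-depth.
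  \end{abstract}
\end{frontmatter}

\section{Introduction}

Lower bounds on tree-width are certified by brambles~\cite{ST}, and
lower bounds on branch-width by tangles~\cite{RS}. Amini et
al.~\cite{AMNT} recast these theorems as statements on the partitions
of a finite set $E$. Lyaudet, Mazoit and Thomass\'e~\cite{LMT} then
simplified and extended this approach, and we start from their version.

The leaves of a \emph{partial partitioning tree} are labelled by the
parts of a partition of $E$. Each internal node $u$ defines a partition
$\mu_u$, obtained by grouping the labels according to the components
of the tree minus $u$. A function $\Psi$ on the partitions of $E$ is
\emph{weakly submodular} if the following holds. Whenever $A$ and $B$
are parts of two partitions and $A\cup B\neq E$, some nonempty subset
of $E\setminus(A\cup B)$ can be moved into $A$ in the first partition,
or into $B$ in the second, without increasing the value of that
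partition. Fix such a function, a threshold $k$, and a family of
\emph{small} sets closed under taking subsets. The main result
of~\cite{LMT} is an alternative. Either some tree has small leaves and
satisfies $\Psi(\mu_u)\leq k$ at every node, or there is a
\emph{bramble}: a family of pairwise intersecting sets, none of them
small, containing a part of each partition of value at most~$k$.

Diestel and Oum~\cite{DO} later proved a duality theorem for abstract
separation systems, which has many applications~\cite{DO2}. Elbracht,
Kneip and Teegen~\cite{EKT} slightly relaxed its hypothesis, and von
Bergen and Diestel~\cite{BeDi} recently reached the same alternative
from a different one.

In all these theorems a node is either allowed or forbidden, and the
obstruction only says that no tree consists of allowed nodes. It does
not measure quantities which accumulate along the tree, such as the sum
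of the costs of the bags of a tree-decomposition~\cite{BF}, or the
radius used to define branch-depth~\cite{DKO}. Search games have been
proved monotone for several measures of this kind~\cite{FG,MN,AF}, but
we know of no bramble theorem for them.

We give such a theorem. Let $\Psi\geq0$ be weakly submodular, and
replace the small sets by a nondecreasing price $s$ on $2^E$, with
$s(\emptyset)=0$. We prove that the minimum of
\[
  \sum_{u\text{ internal node}}\Psi(\mu_u)+\sum_{A\text{ leaf label}}s(A)
\]
over all partial partitioning trees, when finite, is the largest $t$
for which there is a nondecreasing $w:2^E\to[0,t]$ with $w\leq s$ and
\begin{align*}
  w(A)+w(B)&\leq t &&\text{for all disjoint $A$ and $B$,}\\
  \Psi(\mu)+\sum_{A\in\mu}w(A)&\geq t &&\text{for every partition $\mu$.}
\end{align*}
When the data are integers, $w$ can be chosen integral, and for $t=1$
it is then the indicator function of a bramble. If only the two
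heaviest parts of $\mu$ are counted in the last sum, the largest $t$
becomes the least possible cost of the worst path of the tree. Both
formulas are instances of one principle: for any monotone constraint on
the weights around a node, suitable weights exist globally as soon as
they exist on each single tree.

Section~\ref{sec:brambles} defines weighted brambles in a lattice
setting which covers both subsets and graph separations.
Section~\ref{sec:refining} characterises the cost functions for which
duality holds, and Section~\ref{sec:yielding} derives duality from a
local condition. Section~\ref{sec:submodular} treats weakly submodular
functions, branch-depth and tree-decompositions. Finally,
Section~\ref{sec:separable} recovers the theorem of Diestel and Oum.

\section{Weighted brambles}
\label{sec:brambles}

Let $U$ be a lattice with an order-reversing involution
$A\mapsto A^c$. We fix a finite subset of $U$ closed under this
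involution, and call its elements \emph{sides}. The reader may think of
$U=2^E$, with every subset a side. Two elements $A$ and $B$ are
\emph{disjoint} if $A\leq B^c$. An element is \emph{null} if it is
disjoint from itself. Any element below a null one is null.

A \emph{star} is a finite multiset of pairwise disjoint sides. As
in~\cite{LMT}, $(\alpha|A)$ denotes $\alpha$ with one more member $A$.
We write $\alpha\setminus Z$ for the multiset of all $Y\wedge Z^c$ with
$Y\in\alpha$. The \emph{push} of $(\alpha|A)$ by $Z$ is
$(\alpha\setminus Z|A\vee Z)$. Its members are pairwise disjoint, and
it is equal to the push by $A\vee Z$.

A \emph{cost function} is a map $c$ from the stars to $[0,\infty]$
which takes finitely many values. A family with a member which is not a
side is given cost $\infty$. A \emph{weight} is a nondecreasing map
from the sides to $[0,\infty]$ which vanishes on null sides.

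We consider finite trees whose vertices are divided into \emph{nodes}
and \emph{leaves}. There is at least one node, leaves have degree one,
and nodes may have any degree. Such a tree is a \emph{loose tree} when
a side $A_{uv}$ is given for every node $u$ and every neighbour $v$ of
$u$, so that
\begin{itemize}
\item the sides $A_{uv}$ at a node $u$ form a star $\mu_u$ of finite cost;
\item $A_{uv}$ and $A_{vu}$ are disjoint whenever $u$ and $v$ are
  adjacent nodes.
\end{itemize}
The \emph{label} of a leaf $v$ with neighbour $u$ is $A_{uv}$. An edge
$uv$ between two nodes is \emph{inexact} if $A_{vu}\neq A_{uv}^c$. A
\emph{partitioning tree} is a loose tree with no inexact edge. Loose
trees play the role of the search-trees of~\cite{AMNT}, which go back
to~\cite{RS}.

\begin{lem}\label{lem:path}
  Along any path $u_0u_1\dots u_k$ of a partitioning tree, we have
  $A_{u_0u_1}\geq A_{u_1u_2}\geq\dots\geq A_{u_{k-1}u_k}$. In
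  particular, distinct leaves have disjoint labels.
\end{lem}
\begin{pf}
  Since $\mu_{u_1}$ is a star,
  $A_{u_1u_2}\leq A_{u_1u_0}^c=A_{u_0u_1}$, and so on. The labels of
  two leaves thus lie below two different members of the star of any
  node between them. \hfill\strut\qed
\end{pf}

Let $s$ be a weight and let $\ell\in\{1,2,\dots,\infty\}$. We give mass
$c(\mu_u)$ to a node $u$, and mass $s(A)$ to a leaf labelled $A$. The
\emph{$\ell$-cost} of a tree is the largest total mass of a subtree of
maximum degree at most $\ell$. Thus the $\infty$-cost is the total
mass, and the $2$-cost is the mass of a heaviest path.

An \emph{$\ell$-bramble of order $t$} is a weight $w$ with values in
$[0,t]$ such that
\begin{itemize}
\item $w(A)+w(B)\leq t$ whenever $A$ and $B$ are disjoint;
\item in every star $\mu$, one can choose at most $\ell$ members whose
  total weight is at least $t-c(\mu)$.
\end{itemize}

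Only the monotonicity of the second condition will matter. Let
$t\geq0$, and let $L$ be a finite subset of $[0,t]$ which contains $0$
and is closed under $x\mapsto t-x$. A \emph{rule} on $L$ is a set
$\mathcal R$ of \emph{accepted} pairs $(k,\xi)$, where
$k\in[0,\infty]$ and $\xi$ is a finite multiset of elements of $L$. We
require that $(0,\{t\})$ is accepted, and that a pair remains accepted
when we increase $k$, increase a member of $\xi$, or add a member to
$\xi$. An \emph{$\mathcal R$-bramble} is a weight $w$ with values in
$L$ such that $w(A)+w(B)\leq t$ for disjoint $A$ and $B$, and
$(c(\mu),(w(A))_{A\in\mu})$ is accepted for every star $\mu$ of finite
cost.

The same constraints can be imposed on a single tree. A loose tree is
\emph{$s$-feasible} if there are values $x_{uv}\in L$, one for each
$A_{uv}$, such that
\begin{itemize}
\item $(c(\mu_u),(x_{uv})_v)$ is accepted for every node $u$;
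\item $x_{uv}+x_{vu}\leq t$ when $u$ and $v$ are adjacent nodes;
\item $x_{uv}\leq s(A_{uv})$ when $v$ is a leaf.
\end{itemize}
If there is an $\mathcal R$-bramble $w\leq s$, then every loose tree is
$s$-feasible, as we see by taking $x_{uv}=w(A_{uv})$.

To return to $\ell$-brambles, fix $c$, $s$ and $t$. Let $M$ be the set
of numbers in $[0,t]$ which are finite sums of values of $c$ and $s$,
with repetitions and the empty sum allowed. This set is finite, and we
put $L=M\cup(t-M)$. The rule $\mathcal R_\ell$ on $L$ accepts $(k,\xi)$
when some choice of at most $\ell$ members of $\xi$ has sum at least
$t-k$.

\begin{lem}\label{lem:cost}
  A loose tree is $s$-feasible for $\mathcal R_\ell$ if and only if its
  $\ell$-cost is at least $t$. The direct implication remains true when
  the $x_{uv}$ are allowed to range over $[0,t]$.
\end{lem}
\begin{pf}
  Suppose that the values $x_{uv}$ exist. Each node $u$ chooses a set
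  $N_u$ of at most $\ell$ neighbours such that
  \begin{equation}\label{eq:node}
    c(\mu_u)+\sum_{v\in N_u}x_{uv}\geq t.
  \end{equation}
  Draw an arc from $u$ to each node of $N_u$, and let $K$ be a strong
  component which no arc leaves. Then $K$ induces a subtree, each edge
  of which is chosen from both ends. Adding the leaves chosen by the
  nodes of $K$ gives a subtree $H$ of maximum degree at most $\ell$.
  Sum~\eqref{eq:node} over $K$. The edges inside $K$ contribute at most
  $(|K|-1)t$, so $H$ has mass at least $t$.

  Conversely, let $H$ be a subtree of maximum degree at most $\ell$ and
  mass at least $t$. We may assume that $H$ contains a node, at which
  we root the tree. For a child $v$ of $u$, let $m_v$ be the total mass
  of the vertices of $H$ among $v$ and its descendants. Put
  $x_{uv}=\min(t,m_v)$ and, if $v$ is a node, $x_{vu}=t-x_{uv}$. These
  values lie in $L$ and satisfy the conditions on edges and leaves.

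  A node outside $H$ has value $t$ towards its parent, so it is
  accepted. For a node $v$ of $H$ with parent $u$, the cost $c(\mu_v)$
  and the values towards its children in $H$ add up to at least
  $x_{uv}$. Together with $x_{vu}$ they reach $t$, and we have used at
  most $\ell$ values. At the root, the cost and the values towards the
  children in $H$ already reach $t$. \hfill\strut\qed
\end{pf}

\section{Dualising and refining cost functions}
\label{sec:refining}

Fix a rule $\mathcal R$. A cost function is \emph{dualising} if, for
every weight $s$ such that all partitioning trees are $s$-feasible,
there is an $\mathcal R$-bramble $w\leq s$.

A cost function is \emph{refining} if, for every such weight $s$, all
loose trees with at most one inexact edge are $s$-feasible.

The next theorem is the weighted counterpart of the equivalence between
dualising and refining sets of partitions in~\cite{LMT}. The proof
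adapts theirs, with a minimal weight in place of a minimal upward
closed family.

\begin{thm}\label{th:refining}
  A cost function is dualising if and only if it is refining.
\end{thm}
\begin{pf}
  A bramble $w\leq s$ makes all loose trees $s$-feasible, so a
  dualising cost function is refining.

  Now let $c$ be refining, and suppose that all partitioning trees are
  $s$-feasible. Rounding the values of $s$ down to $L$ does not affect
  feasibility. We can therefore choose a pointwise minimal weight
  $w\leq s$, with values in $L$, for which all partitioning trees are
  $w$-feasible. The trees with one node show that
  $(c(\mu),(w(A))_{A\in\mu})$ is accepted for each star $\mu$ of finite
  cost.

  Suppose that $w(A)+w(B)>t$ for some disjoint $A$ and $B$. Both
  weights are positive, so neither side is null. By passing to smaller
  sides, we may assume that each side strictly below $A$ has weight
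  less than $w(A)$, and likewise for $B$. Lowering $w(A)$ to the
  preceding element of $L$ then gives another weight $w'$. By
  minimality, some partitioning tree $T_A$ is not $w'$-feasible. This
  tree has a leaf labelled $A$, and only one by Lemma~\ref{lem:path}.
  Hence any values which make $T_A$ $w$-feasible give this leaf the
  value $w(A)$. Define $T_B$ in the same way.

  Take disjoint copies of $T_A$ and $T_B$, delete these two leaves, and
  join their neighbours $u$ and $v$, with $A_{uv}=A$ and $A_{vu}=B$.
  The result is a loose tree with at most one inexact edge, so it is
  $w$-feasible. Restricting its values to $T_A$ and to $T_B$, we get
  $x_{uv}\geq w(A)$ and $x_{vu}\geq w(B)$. This contradicts
  $x_{uv}+x_{vu}\leq t$, and thus $w$ is an $\mathcal R$-bramble.
  \hfill\strut\qed
\end{pf}

\section{Yielding cost functions}
\label{sec:yielding}

We next give a condition on pairs of stars which makes a cost function
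refining for all rules at once.

A side $A$ is \emph{removable} if the one-member star $(A^c)$ has cost
$0$, or if $c(\alpha)\leq c(\alpha|A)$ for every star $(\alpha|A)$. A
cost function is \emph{yielding} if, for all stars $(\alpha|A)$ and
$(B|\beta)$ of finite cost and every side $R\leq A^c\wedge B$ such that
neither $A$ nor $R$ is removable, at least one of the following is
true:
\begin{itemize}
\item[(Y1)] $c(\alpha\setminus A'|A')\leq c(\alpha|A)$ for some side
  $A'$ with $A<A'\leq R^c$;
\item[(Y2)] $c(B\vee A^c|\beta\setminus A^c)\leq c(B|\beta)$.
\end{itemize}

A \emph{reduction} of a loose tree $T$ is a partitioning tree $T'$
defined on a subtree of $T$, such that
\begin{itemize}
\item each node of $T'$ is a node of $T$, and costs no more in $T'$
  than in $T$;
\item each leaf of $T'$ is a leaf of $T$, and its label in $T'$ is at
  most its label in $T$.
\end{itemize}

Results which remove inexact edges under more restrictive hypotheses
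appear in~\cite{RS,AMNT,Ad}. The last step of the proof below, in which
a whole tree is pushed at once, is the shifting technique
of~\cite{BD,DO}.

\begin{thm}\label{th:reduction}
  If $c$ is yielding, then every loose tree has a reduction.
\end{thm}
\begin{pf}
  We use induction on the number of nodes. A tree with one node is its
  own reduction. Otherwise, let $u$ be a node of $T$ adjacent to
  exactly one other node $v$, and write $\mu_u=(\alpha_0|A_0)$ with
  $A_0=A_{uv}$. Delete the leaves adjacent to $u$, and turn $u$ into a
  leaf labelled $A_{vu}$. By induction, the resulting loose tree has a
  reduction $T'$. If $T'$ does not contain $u$, it is a reduction of
  $T$. We thus assume that $u$ is a leaf of $T'$, with label
  $R\leq A_{vu}\leq A_0^c$.

  Choose a maximal side $A$ such that $A_0\leq A\leq R^c$ and
  $c(\alpha_0\setminus A|A)\leq c(\alpha_0|A_0)$. This is possible
  since $A_0$ qualifies. Put $\alpha=\alpha_0\setminus A$. Let $T_u$ be
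  the tree formed by $u$ with the star $(\alpha|A)$, the original
  leaves at $u$ now labelled by $\alpha$, and $v$ as a leaf labelled
  $A$. For $A'\geq A$ we have
  $\alpha\setminus A'=\alpha_0\setminus A'$, so by maximality (Y1)
  fails for $(\alpha|A)$ and $R$.
  \begin{itemize}
  \item Suppose that $R$ is removable. In $T'$ we can then either make
    $u$ a node with the star $(R^c)$ of cost $0$, or delete $u$ without
    increasing the cost of $v$. This gives a reduction of $T$. If $A$
    is removable, the same operation on the leaf $v$ of $T_u$ gives a
    reduction of $T$.

  \item Suppose that neither is removable. Write the star of each node
    of $T'$ as $(B|\beta)$, where $B$ is the side on the edge towards
    $u$. By Lemma~\ref{lem:path}, $R\leq B$, so (Y2) holds. We push all
    these stars by $A^c$, which increases no cost. If $y$ and $z$ are
    adjacent nodes with $z$ closer to $u$, their sides become
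    $A_{yz}\vee A^c$ and $A_{zy}\wedge A$, which are still
    complementary. The label of $u$ becomes $R\vee A^c=A^c$, and the
    other labels can only decrease. Gluing this tree to $T_u$ along the
    edge $uv$ gives a reduction of $T$. \hfill\strut\qed
  \end{itemize}
\end{pf}

We can now prove our main result.

\begin{thm}\label{th:main}
  A yielding cost function $c$ is dualising for every rule. In
  particular, for every weight $s$, every $\ell\in\{1,2,\dots,\infty\}$
  and every real $t\geq0$, exactly one of the following exists:
  \begin{itemize}
  \item a partitioning tree of $\ell$-cost less than $t$;
  \item an $\ell$-bramble $w\leq s$ of order $t$.
  \end{itemize}
  If $t$ and the finite values of $c$ and $s$ are integers, then $w$
  can be chosen integral.
\end{thm}
\begin{pf}
  Fix a rule, and suppose that all partitioning trees are $s$-feasible.
  Let $T$ be a loose tree and $T'$ a reduction of $T$. We extend
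  feasible values from $T'$ to $T$. For an edge $yz$ outside $T'$, with
  $z$ closer to $T'$, put $x_{zy}=0$ and, if $y$ is a node, $x_{yz}=t$.
  The nodes outside $T'$ have a value $t$ and are accepted. The nodes
  of $T'$ remain accepted, since we only increase their costs and add
  values. The leaf conditions hold because $s$ is nondecreasing. Hence
  $c$ is refining, and it is dualising by Theorem~\ref{th:refining}.

  If all partitioning trees have $\ell$-cost at least $t$,
  Lemma~\ref{lem:cost} now gives an $\mathcal R_\ell$-bramble
  $w\leq s$. It is an $\ell$-bramble of order $t$, and for integral
  data the set $L$ consists of integers. Conversely, given an
  $\ell$-bramble $w\leq s$ of order $t$, Lemma~\ref{lem:cost} with
  $x_{uv}=w(A_{uv})$ shows that every tree has $\ell$-cost at least
  $t$. \hfill\strut\qed
\end{pf}

\section{Submodular partition functions}
\label{sec:submodular}

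Let $E$ be a finite nonempty set and let $\Psi$ map the partitions of
$E$ to $[0,\infty]$. In our notation, $\Psi$ is weakly submodular if,
for all partitions $(\alpha|A)$ and $(B|\beta)$ with
$A^c\cap B^c\neq\emptyset$, there is a nonempty
$F\subseteq A^c\cap B^c$ such that
\[
  \Psi(\alpha\setminus F|A\cup F)\leq\Psi(\alpha|A)
  \quad\text{or}\quad
  \Psi(B\cup F|\beta\setminus F)\leq\Psi(B|\beta),
\]
where empty sets are discarded. This property is preserved when $\Psi$
is composed with a nondecreasing function.

We take all subsets of $E$ as sides. A star which covers $E$ costs the
value of $\Psi$ on its nonempty members, and any other star costs
$\infty$. The partial partitioning trees with finite node costs are
the partitioning trees in which no $A_{uv}$ is empty.

\begin{thm}\label{th:partitions}
  Let $\Psi$ be weakly submodular, $s$ a weight,
  $\ell\in\{1,2,\dots,\infty\}$ and $t\geq0$. Every partial
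  partitioning tree has $\ell$-cost at least $t$ if and only if there
  is an $\ell$-bramble $w\leq s$ of order $t$. For integral data, $w$
  can be chosen integral.
\end{thm}
\begin{pf}
  We first show that $c$ is yielding. Let $(\alpha|A)$, $(B|\beta)$ and
  $R$ be as in the definition. The empty set is removable, so $A$, $R$
  and $B\supseteq R$ are nonempty. Choose $B'$ maximal with
  $B\subseteq B'\subseteq B\cup A^c$ and
  $c(B'|\beta\setminus B')\leq c(B|\beta)$. If $B'=B\cup A^c$, then
  (Y2) holds. Otherwise weak submodularity applies to $(\alpha|A)$ and
  $(B'|\beta\setminus B')$, and gives a nonempty
  $F\subseteq A^c\setminus B'$. By the maximality of $B'$, the
  inequality which holds is
  $c(\alpha\setminus F|A\cup F)\leq c(\alpha|A)$. Since
  $R\subseteq B\setminus A$ avoids $A\cup F$, this is (Y1).

  By Theorem~\ref{th:main}, it remains to eliminate the empty sides
  from a partitioning tree. All its stars cover $E$, so by induction
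  $A_{uv}$ is the union of the labels of the leaves in the component of
  $T-u$ containing $v$. Keep the smallest subtree which contains the
  leaves with nonempty labels and their neighbours. Its nodes lose
  exactly their empty sides, and the $\ell$-cost does not increase.
  \hfill\strut\qed
\end{pf}

To recover the theorem of~\cite{LMT}, replace $\Psi$ by the function
equal to $0$ where $\Psi\leq k$ and to $1$ elsewhere. Let $s$ be $0$ on
the empty set and the small sets and $1$ on the others, and take $t=1$
and $\ell=\infty$. The sets of weight $1$ form the required bramble.
This covers all the pushing sets of partitions of~\cite{LMT}, which are
exactly the sets $\{\mu\;;\;\Psi(\mu)\leq k\}$.

Weighted duality is strictly stronger than the dualising property
of~\cite{LMT}. Let $\mathcal P$ consist of the partitions $1|23|45$,
$12|34|5$ and $1|2|3|4|5$, with cost $0$ on $\mathcal P$ and $\infty$
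elsewhere. No two of them can be merged, and the last one is finer than
every covering, so $\mathcal P$ is refining and hence dualising in the
sense of~\cite{LMT}. Let $s$ be $\infty$ on the supersets of $\{1,2\}$
and of $\{4,5\}$, and $1$ on the other nonempty sets. The least total
cost of a tree is $5$. But a bramble of order $t$ satisfies
$t\leq2+w(\{4,5\})$ and $t\leq2+w(\{1,2\})$, whence $t\leq4$.

Our first application concerns depth. Let $f:2^E\to\mathbb R$ be
symmetric and submodular, with $|E|\geq2$. The \emph{width} of a
partition is the largest value of $f$ on a union of its parts. A
\emph{$(k,r)$-decomposition} is a partial partitioning tree of radius
at most $r$ whose labels are singletons and whose nodes have width at
most $k$. The \emph{branch-depth} of $f$ is the least $k$ for which a
$(k,k)$-decomposition exists~\cite{DKO}. Special cases are the
branch-depth of matroids and the rank-depth of graphs.

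\begin{cor}\label{cor:depth}
  Let $r$ be a positive integer. There is no $(k,r)$-decomposition of
  $f$ if and only if there is a nondecreasing
  $w:2^E\to\{0,\dots,2r\}$, vanishing on singletons, such that
  \begin{itemize}
  \item $w(A)+w(B)\leq2r$ for all disjoint $A$ and $B$;
  \item every partition of width at most $k$ has one or two parts of
    total weight at least $2r-1$.
  \end{itemize}
\end{cor}
\begin{pf}
  The width is weakly submodular, by the argument used for $\max_f$
  in~\cite{LMT}. Given $(\alpha|A)$ and $(B|\beta)$ with
  $O=A^c\cap B^c$ nonempty, let $F$ minimise $f$ subject to
  $A\setminus B\subseteq F\subseteq(B\setminus A)^c$. After possibly
  exchanging the two partitions and replacing $F$ by $F^c$, we may
  assume that $F$ meets $O$. For $X\supseteq A$ we have
  $f(X\cap F)\geq f(F)$, and so $f(X\cup F)\leq f(X)$. Up to
  complementation, each union of parts of
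  $(\alpha\setminus F|A\cup F)$ has the form $X\cup F$, where
  $X\supseteq A$ is a union of parts of $(\alpha|A)$. Thus the push by
  $F$, which is also the push by $F\cap O$, does not increase the
  width.

  Let $\Psi$ be $1$ on the partitions of width at most $k$ and $\infty$
  on the others. Let $s$ be $0$ on the sets with at most one element
  and $\infty$ on the others. The trees of finite $2$-cost are the
  decompositions of width at most $k$, and their $2$-cost is their
  diameter minus one. This is less than $2r$ exactly when the radius is
  at most $r$. Apply Theorem~\ref{th:partitions} with $\ell=2$ and
  $t=2r$. \hfill\strut\qed
\end{pf}

Our second application concerns total cost. Let $G=(V,E)$ be a graph
and let $g:\mathbb N\to[0,\infty]$ be nondecreasing. Following
Bodlaender and Fomin~\cite{BF}, the \emph{$g$-cost} of a
tree-decomposition is the sum of $g(|W|)$ over its bags $W$. Two sets
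of vertices \emph{touch} if they intersect or are joined by an edge.

\begin{cor}\label{cor:treecost}
  Every tree-decomposition of $G$ has $g$-cost at least $t\geq0$ if and
  only if there is a nondecreasing $w:2^V\to[0,t]$, with
  $w(\emptyset)=0$, such that
  \begin{itemize}
  \item $w(X)+w(Y)\leq t$ whenever $X$ and $Y$ do not touch;
  \item $g(|W|)+w(X_1)+\dots+w(X_d)\geq t$ whenever $W\subseteq V$ and
    $X_1,\dots,X_d$ partition $V\setminus W$ into pairwise non-touching
    sets.
  \end{itemize}
  If $t$ and the finite values of $g$ are integers, then $w$ can be
  chosen integral.
\end{cor}
\begin{pf}
  The sides are now the pairs $(X,Y)$ of non-touching sets, and we call
  $X$ the \emph{interior} of $(X,Y)$. We set $(X,Y)^c=(Y,X)$, and
  $(X,Y)\leq(X',Y')$ if $X\subseteq X'$ and $Y\supseteq Y'$. This is
  the usual lattice of separations of $G$. Disjoint sides have
  non-touching interiors, and the null sides are those with empty
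  interior. The \emph{bag} of a star is the set $W$ of vertices lying
  in none of its interiors, and the cost of the star is $g(|W|)$. Let
  $s$ be $0$ on null sides and $\infty$ elsewhere.

  Consider two stars $(\alpha|A)$ and $(B|\beta)$ with $A=(X,Y)$ and
  $B=(X',Y')$. Let $P\subseteq Y$ and $Q\subseteq Y'$ be the unions of
  the interiors in $\alpha$ and in $\beta$. The complements of the two
  bags are $I=X\cup P$ and $J=X'\cup Q$. When we push the first star by
  $B^c$ and the second by $A^c$, they become
  \[
    I'=X\cup Y'\cup(P\cap X')\quad\text{and}\quad
    J'=X'\cup Y\cup(Q\cap X).
  \]
  We have $I\cup J\subseteq I'\cup J'$ and
  $I\cap J\subseteq I'\cap J'$, so $|I'|+|J'|\geq|I|+|J|$. If
  $|J'|\geq|J|$, then (Y2) holds. Otherwise $|I'|>|I|$, so
  $A\vee B^c\neq A$, and (Y1) holds with $A'=A\vee B^c$ for any
  $R\leq A^c\wedge B$. Thus $c$ is yielding.

  The bags of a partitioning tree $T$ with null leaves form a
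  tree-decomposition. Indeed, let $K$ consist of one vertex or of the
  ends of an edge, and draw an arc from $u$ to $v$ when $K$ meets the
  interior of $A_{uv}$. No arc enters a leaf and no edge carries two
  arcs. Hence some node has no outgoing arc, and its bag contains $K$.
  Moreover, if a vertex lies in the interior of $A_{uv}$, then by
  Lemma~\ref{lem:path} all its bags are in the component of $T-u$
  containing $v$. Conversely, given a tree-decomposition, let $X_{uv}$
  be the set of vertices all of whose bags are in this component. The
  sides $A_{uv}=(X_{uv},X_{vu})$ define a partitioning tree with the
  same bags and no leaves.

  Finally, an $\infty$-bramble $\tilde w$ gives a function as in the
  statement, by $w(X)=\tilde w(X,V\setminus N[X])$, where $N[X]$ is the
  closed neighbourhood of $X$. Conversely, such a function $w$ gives an
  $\infty$-bramble by $\tilde w(X,Y)=w(X)$. The result follows from
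  Theorem~\ref{th:main}. \hfill\strut\qed
\end{pf}

When $t=1$ and $g$ is $0$ up to $k$ and $1$ beyond, the connected sets
of weight $1$ form a bramble of order greater than $k$. This is the
theorem of Seymour and Thomas~\cite{ST}. When $g$ is $1$ up to $k$ and
$\infty$ beyond, we get a formula for the least number of bags in a
tree-decomposition of width less than $k$.

The latter case shows that weighted brambles cannot be obtained by
adding up ordinary ones. For three isolated vertices and $k=2$, the
optimum is $t=2$, and the second condition forces each vertex to have
weight at least $1$. The first condition therefore cannot be extended
to three sets, and $w$ is not the sum of the indicator functions of two
families of pairwise touching sets.

\section{Separable systems}
\label{sec:separable}

We restate the setting of Diestel and Oum~\cite{DO} in our notation.
Let $S\subseteq U$ be finite and closed under the involution. An
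element $A\in S$ is \emph{degenerate} if $A=A^c$, and \emph{trivial} if
$A<X$ and $A<X^c$ for some $X\in S$. Let $\mathcal F$ be a family of
sets of pairwise disjoint nondegenerate elements of $S$. An element $A$
is \emph{forced} if $\{A^c\}\in\mathcal F$, and $\mathcal F$ is
\emph{standard} if all trivial elements are forced.

An element $Z\geq R$ of $S$ \emph{emulates} $R$ if
\begin{itemize}
\item $X\vee Z\in S$ for every $X\in S\setminus\{R^c\}$ with $X\geq R$;
\item whenever $(B|\beta)\in\mathcal F$ does not contain $R^c$ and
  $B\geq R$, the set underlying its push by $Z$ is in $\mathcal F$.
\end{itemize}
The set $S$ is \emph{$\mathcal F$-separable} if, for all disjoint
$R,A\in S$ which are nontrivial, nondegenerate and not forced, some
$Z\in S$ emulates $R$ while $Z^c$ emulates $A$.

An \emph{$\mathcal F$-tangle} is a set $O\subseteq S$ which contains
exactly one element of each set $\{A,A^c\}\subseteq S$, includes no
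member of $\mathcal F$, and contains no $X$, $Y$ with $X^c\leq Y$ and
$Y\notin\{X,X^c\}$. An \emph{$S$-tree over $\mathcal F$} is a tree with
elements $A_{uv}=A_{vu}^c$ of $S$ on its edges, such that the set of
the $A_{uv}$ at each vertex $u$ is in $\mathcal F$. These two objects
exclude each other, since a tangle orients the edges of such a tree and
some vertex is a sink. The substance of the duality theorem is that one
of them exists.

\begin{cor}[Diestel and Oum~\cite{DO}]
  If $\mathcal F$ is standard and $S$ is $\mathcal F$-separable, then
  there is an $\mathcal F$-tangle or an $S$-tree over $\mathcal F$.
\end{cor}
\begin{pf}
  Take the nondegenerate elements of $S$ as sides. A star costs $0$ if
  (a) its underlying set is in $\mathcal F$, or (b) two of its members
  are complementary, or (c) it is $(N^c)$ with $N$ null. All other
  stars cost $\infty$. Null sides and forced sides are removable.

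  We claim that if $Z$ emulates a non-null side $R$, and $(B|\beta)$
  has cost $0$ with $B\geq R$, then its push by $Z$ has cost $0$. The
  side $B$ and the sides $Y^c$ with $Y\in\beta$ are at least $R$, so
  they differ from $R^c$. Their joins with $Z$ are thus in $S$, and are
  not null, hence not degenerate. So the push consists of sides.
  Type~(c) is clearly preserved. In type~(b), $B$ belongs to the
  complementary pair, since otherwise it would be null, and so this
  type is preserved too. Finally, a star of type~(a) and not~(b) does
  not contain $R^c$, since $R^c\in\beta$ would imply $B=R$. As $B$
  occurs only once in it, emulation gives the claim.

  Now let $(\alpha|A)$, $(B|\beta)$ and $R$ be as in the definition of
  a yielding function. Separability applies to $R$ and $A$, and
  provides $Z$. If $Z=A^c$, the claim gives (Y2). Otherwise
  $A<Z^c\leq R^c$, and the claim for $A$ and $Z^c$ gives (Y1). We can
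  thus apply Theorem~\ref{th:main} with $t=1$, $\ell=\infty$, and $s$
  equal to $0$ on null sides and to $\infty$ elsewhere.
  \begin{itemize}
  \item Suppose that we get an integral bramble $w$. Let $O$ consist of
    the sides of weight $0$ and the degenerate elements. By~(b),
    $w(A)+w(A^c)=1$ for every side $A$. By~(a), $O$ includes no member
    of $\mathcal F$. Let $X,Y\in O$ with $X^c\leq Y$. They are not both
    sides, as $X^c$ and $Y^c$ would be disjoint and of weight $1$. By
    symmetry, let $X$ be degenerate. Then $Y^c\leq X$ is null, so $Y$
    is not a side of weight $0$. Hence $Y$ is degenerate too, and
    $Y=X$. Thus $O$ is an $\mathcal F$-tangle.

  \item Suppose that we get a tree of cost $0$. Its leaves are null,
    and we turn them into nodes of type~(c). While there is a node of
    type~(b), join the two neighbours corresponding to its
    complementary sides, and discard the node with its other branches.

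    Any remaining node which is not of type~(a) has a star $(N^c)$ with
    $N$ null and not forced, hence nontrivial. As $N$ is nondegenerate,
    its neighbour is not of type~(c). The underlying set
    $\sigma$ of this neighbour is thus in $\mathcal F$, and it contains
    $N$ but not $N^c$. Since $N$ is nontrivial, no element of $S$ lies
    strictly between $N$ and $N^c$. Separability, applied with $R=A=N$,
    therefore shows that $N^c$ emulates $N$, and so
    \[
      \{N^c\}\cup\{Y\wedge N\;;\;Y\in\sigma\setminus\{N\}\}\in\mathcal F.
    \]
    Each $Y\wedge N$ is strictly below $N$, for otherwise
    $N<Y<N^c$. It is thus trivial, and hence forced. We replace the
    star $(N^c)$ by the displayed one, and attach a node with star
    $((Y\wedge N)^c)$ for each new member. Doing so for all such nodes
    gives an $S$-tree over $\mathcal F$. \hfill\strut\qed
  \end{itemize}
\end{pf}

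\section{Conclusion}

Our results go beyond the earlier duality theorems in three respects.
\begin{itemize}
\item The theorems of~\cite{LMT} and~\cite{DO} decide whether a tree
  exists. Theorem~\ref{th:main} determines its optimal $\ell$-cost, and
  both of them follow from the case $t=1$.

\item The yielding condition holds both for weakly submodular partition
  functions and for the cost functions of $\mathcal F$-separable
  systems. We do not claim that it covers the variants of
  separability in~\cite{EKT,BeDi}, which concern the unweighted
  alternative only.

\item The cost of tree-decompositions and branch-depth now have exact
  obstructions of the same form as tree-width and branch-width: one
  inequality for each disjoint pair, and one for each partition.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Ad} I.~Adler, Games for width parameters and monotonicity,
  arXiv:0906.3857, 2009.

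\bibitem{AF} I.~Adler, E.~Fluck, Monotonicity of the cops and robber
  game for bounded depth treewidth, arXiv:2402.09139, 2024.

\bibitem{AMNT} O.~Amini, F.~Mazoit, N.~Nisse, S.~Thomass\'e, Submodular
  partition functions, Discrete Math. 309 (2009) 6000--6008.

\bibitem{BD} P.~Bellenbaum, R.~Diestel, Two short proofs concerning
  tree-decompositions, Combin. Probab. Comput. 11 (2002) 541--547.

\bibitem{BeDi} H.~von Bergen, R.~Diestel, Tangle structure trees II:
  trees of tangles and tangle-tree duality, arXiv:2603.17756, 2026.

\bibitem{BF} H.~L.~Bodlaender, F.~V.~Fomin, Tree decompositions with
  small cost, Discrete Appl. Math. 145 (2005) 143--154.

\bibitem{DKO} M.~DeVos, O.~Kwon, S.~Oum, Branch-depth: generalizing
  tree-depth of graphs, European J. Combin. 90 (2020) 103186.

\bibitem{DO} R.~Diestel, S.~Oum, Tangle-tree duality in abstract
  separation systems, Adv. Math. 377 (2021) 107470.

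\bibitem{DO2} R.~Diestel, S.~Oum, Tangle-tree duality: in graphs,
  matroids and beyond, Combinatorica 39 (2019) 879--910.

\bibitem{EKT} C.~Elbracht, J.~Kneip, M.~Teegen, Obtaining trees of
  tangles from tangle-tree duality, arXiv:2011.09758, 2020.

\bibitem{FG} F.~V.~Fomin, P.~A.~Golovach, Graph searching and interval
  completion, SIAM J. Discrete Math. 13 (2000) 454--464.

\bibitem{LMT} L.~Lyaudet, F.~Mazoit, S.~Thomass\'e, Partitions versus
  sets: a case of duality, arXiv:0903.2100, 2009.

\bibitem{MN} F.~Mazoit, N.~Nisse, Monotonicity of non-deterministic
  graph searching, Theoret. Comput. Sci. 399 (2008) 169--178.

\bibitem{RS} N.~Robertson, P.~D.~Seymour, Graph minors. X. Obstructions
  to tree-decomposition, J. Combin. Theory Ser. B 52 (1991) 153--190.

\bibitem{ST} P.~D.~Seymour, R.~Thomas, Graph searching and a min-max
  theorem for tree-width, J. Combin. Theory Ser. B 58 (1993) 22--33.

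\end{thebibliography}

\end{document}
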